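# LINEARIZABLE MULTILINEAR MAPPINGS OF EVERY ORDER

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study mappings defined by a relation of degree one in each of $N+1$ consecutive values. For $N=2$ we obtain the exact degrees of the iterates, for autonomous and nonautonomous mappings and including all degenerate forms. This gives the complete list of cases with zero entropy. Those of bounded or linear growth are reduced to linear systems. For arbitrary $N$ we prove that, if any $N$ out of $N+3$ consecutive values determine the solution rationally, then either the mapping is a projective system or $x_{n+N+3}$ is homographic in $x_n$. Both alternatives occur at every order, and the number $N+3$ cannot be lowered.

## 1. Introduction

A linearizable equation is easy to construct and hard to recognise. At first order there is no difficulty. A relation of degree one in both $x=x_n$ and $\overline x=x_{n+1}$ is a homography, and it is solved by the ratio of the two components of a linear system. At order $N$ the natural generalisation is the multilinear mapping

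$$F(x_n,x_{n+1},\dots,x_{n+N})=0, \tag{1.1}$$

where $F$ is irreducible and of degree exactly one in each variable. We call it *projective* if its general solution is

$$x=\psi_0/\psi_1,\qquad \overline\psi=G\psi, \tag{1.2}$$

with $G$ an invertible matrix of size $N+1$. For $N\ge2$ most multilinear mappings are not of this kind.

The three-point case

$$\alpha\overline x x\underline x+\beta\overline x x+\gamma x\underline x+\delta\overline x\underline x+\epsilon x+\zeta\overline x+\eta\underline x+\theta=0 \tag{1.3}$$

was examined by Ramani, Grammaticos, Tamizhmani and Lafortune [1]. Using singularity confinement they retained three nontrivial forms: a projective mapping, the discrete derivative of a homography, and $\overline x\underline x=1-x$.

That list has since grown. Degree computations in [2] added a mapping of period 8 and one of quadratic growth. Bedford and Kim [3] settled the autonomous linear fractional recurrences, which form a subfamily of (1.3), by means of a formula for the entropy of quadratic maps of the plane. Discrete Painlevé equations of the form (1.3), called trihomographic, have been obtained with singularity patterns of lengths $(1,7)$, $(2,6)$, $(3,5)$ and $(4,4)$; see [4] and the references there. The possible types of growth at second order are known for autonomous mappings [5] and for nonautonomous ones with a space of initial conditions [6].

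Much less is known at higher order, a question raised at the end of [1]. Every projective system leads to an equation (1.1) [7], but we know of no converse, and there is no classification by degree growth to appeal to [8].

In Section 2 we complete the classification of (1.3) and prove that it is exhaustive. In Section 3 we establish our main result, a finite linearizability criterion valid at every order. It shows that the pair found in [1], a projective family together with an exceptional five-periodic mapping, is the first instance of a general dichotomy.

Throughout, the coefficients lie in a field $K$ of characteristic zero on which the shift $n\to n+1$ acts as an automorphism $\sigma$. This covers constants, rational or meromorphic functions of $n$, and free functions treated as indeterminates. The iterates lie in $L=K(x_0,\dots,x_{N-1})$, and $\sigma$ extends to an automorphism of $L$ with $\sigma x_n=x_{n+1}$.

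## 2. Three-point mappings from their singularity patterns

In this section we replace $K$ by its algebraic closure and extend $\sigma$ to it. Let $d_n$ be the degree of $x_n$ in $x_1$, for generic $x_0$. Its degree in $x_0$ is then $d_{n-1}$, and the entropy is $\limsup n^{-1}\log d_n$.

The idea of reading degrees from the lengths of singular orbits is that of [3] and [9]. In order to treat the degenerate forms of (1.3) together with the generic one, we apply it in the Picard–Manin group $Z$ [10]. This is the direct limit of the Picard groups of all smooth projective models of $L$. For any model $Y$, the group $Z$ is the orthogonal sum of $\operatorname{Pic}Y$ and of the exceptional classes of all points of $Y$, infinitely near points included. Each exceptional class has square $-1$. Blowing up a point moves its class into the Picard group and leaves the other classes unchanged.

Let $Y_n=\mathbb P^1\times\mathbb P^1$ have coordinates $(x_{n-1},x_n)$, let $B_n$ be its set of exceptional classes, and let $h_n$ be the class of $x_n=\text{const}$. On $Y_n$ the curves $x_{n+1}=\text{const}$ form a pencil of bidegree $(1,1)$ without fixed component. This pencil has two simple base points, possibly infinitely near, with classes $p_n^1,p_n^2$.

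Blowing them up gives a surface which is also a two-point blow-up of $Y_{n+1}$. The exceptional classes $q_n^1,q_n^2$ of this second blow-up are the effective classes of square $-1$ orthogonal to $h_n$ and $h_{n+1}$. Hence

$$h_{n+1}=h_{n-1}+h_n-p_n^1-p_n^2,\qquad q_n^i=h_n-p_n^i, \tag{2.1}$$

and $B_{n+1}$ is obtained from $B_n$ by replacing the two $p_n^i$ with the two $q_n^i$. In the generic case $q_n^i$ is the point where the mapping has lost a degree of freedom, and $p_n^i$ is a point where it can recover one. We choose labels so that $\sigma p_n^i=p_{n+1}^i$.

The *length* of $q_n^i$ is the least $k\ge1$ for which $q_n^i$ is one of the $p_{n+k}^j$, or $\infty$ if there is none. Because of the shift, neither the length nor the exit label $j$ depends on $n$.

Conversely, follow $p_n^j$ backwards. Either it belongs to every $B_m$ with $m\le n$, or there is a last $m<n$ with $p_n^j\notin B_m$. In the second case it equals some $q_m^i$, of length $n-m$. Thus each $p$ is the exit of at most one $q$, and only two types of pattern exist:

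$$P(k,l):\ \ q_n^1=p_{n+k}^1,\ \ q_n^2=p_{n+l}^2;\qquad X(k,l):\ \ q_n^1=p_{n+k}^2,\ \ q_n^2=p_{n+l}^1. \tag{2.2}$$

Here $1\le k\le l\le\infty$, and an equality with infinite length is omitted.

We now compute $d_n=h_0\cdot h_n$. Put

$$D=\sum_{n\ge1}d_ns^n,\qquad M_i=\sum_{n\ge1}(h_0\cdot p_n^i)s^n,\qquad s^\infty=0.$$

Since $d_0=0$ and $d_1=1$, the first relation in (2.1) gives

$$(s^{-1}-1-s)D+M_1+M_2=1.$$

For $n\ge1$, a class $p_n^j$ which is not the exit of some $q_m^i$ with $m\ge1$ lies in $B_1$, and so is orthogonal to $h_0$. The second relation in (2.1) therefore gives

$$M_1=s^k(D-M_1),\quad M_2=s^l(D-M_2)\qquad\text{for }P(k,l),$$

$$M_2=s^k(D-M_1),\quad M_1=s^l(D-M_2)\qquad\text{for }X(k,l).$$

Solving, we find

$$\frac1D=\frac1s-s-\Theta,\qquad \Theta_P=\frac{1-s^{k+l}}{(1+s^k)(1+s^l)},\qquad \Theta_X=\frac{(1-s^k)(1-s^l)}{1-s^{k+l}}. \tag{2.3}$$

With $s=e^{-t}$ this reads $1/D=2\sinh t-\Theta$. The function $\Theta_P$ is the arithmetic mean of $\tanh(kt/2)$ and $\tanh(lt/2)$, and $\Theta_X$ is their harmonic mean. Consequently $\Theta/t$ decreases for $t>0$, starting from

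$$\mu_P=\frac{k+l}4,\qquad \mu_X=\Big(\frac1k+\frac1l\Big)^{-1},$$

while $2\sinh t/t$ increases from 2 to infinity. Since $D$ has nonnegative coefficients, its radius of convergence is its smallest positive pole. Three cases arise.

If $\mu>2$, the equation $2\sinh t=\Theta$ has exactly one positive root, and that root is the entropy.

If $\mu<2$, the radius of convergence is 1 and the pole at $s=1$ is simple. The inequality $|D(s)|\le D(|s|)$ shows that all poles on the unit circle are simple. Hence $d_n$ is bounded.

If $\mu=2$, only finitely many patterns remain, and (2.3) gives:

| Pattern | $D(s)$ | Growth of $d_n$ |
|---|---|---|
| $X(2,\infty)$ | $s/[(1-s)(1-s^2)]$ | $n/2$ |
| $P(1,7)$ | $s(1+s^7)/[(1-s)(1-s^3)(1-s^5)]$ | $n^2/15$ |
| $P(2,6)$ | $s(1+s^6)/[(1-s)(1-s^2)(1-s^5)]$ | $n^2/10$ |
| $P(3,5)$ | $s(1+s^3)(1+s^5)/[(1-s)(1-s^2)(1-s^7)]$ | $n^2/7$ |
| $P(4,4)$, $X(4,4)$ | $s(1+s^4)/[(1-s)(1-s^2)(1-s^3)]$ | $n^2/6$ |
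| $X(3,6)$ | $s(1+s^3+s^6)/[(1-s)(1-s^2)(1-s^5)]$ | $3n^2/20$ |

Next we integrate the cases of bounded or linear growth.

**Both lengths finite and $\mu<2$.** By (2.3), $D$ is a ratio of integer polynomials of degrees $k+l+1$ and $k+l+2$, and the extreme coefficients of the denominator are $\pm1$. So $(d_n)_{n\ge0}$ is a bounded integer sequence obeying a reversible linear recurrence, and it is purely periodic. Thus $d_r=d_0=0$ for some $r>0$, which means $x_r\in K(x_0)$. As $K(x_r)$ is algebraically closed in $L=K(x_r,x_{r+1})$, we get $K(x_r)=K(x_0)$. Hence $x_{n+r}$ is homographic in $x_n$.

**The pattern $X(1,\infty)$.** For any pattern $X(k,\infty)$, the $p_n^1$ with $n\ge1$ are distinct elements of $B_1$. Any given class is therefore orthogonal to $p_n^1$ for large $n$. When $k=1$, (2.1) shows that

$$H=h_{n-1}+h_n-p_n^2=h_n+p_{n-1}^1$$

is independent of $n$. Taking $n$ large we obtain $H\cdot C=h_n\cdot C\ge0$ for every curve $C$.

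It follows that $p_n^2$ is an ordinary point of $Y_n$. Otherwise $p_n^1-p_n^2$ would be the class of a curve, and its product with $H$ is $-1$. The bilinear forms vanishing at this point span a three-dimensional space, and both $x_{n-1}$ and $x_n$ are ratios of such forms. Their linear system has the shift-invariant class $H$, so the shift acts on them linearly, up to a common factor. The mapping is projective.

**The pattern $X(2,\infty)$.** Here the invariant class is

$$f=h_{n-1}+h_n-q_{n-1}^1-q_{n-2}^1=h_n-h_{n-2}+p_{n-1}^1+p_{n-2}^1.$$

If a curve had $f\cdot C<0$, the last expression would give $h_n\cdot C\to-\infty$, which is impossible. So $f$ is nef. It has square zero and anticanonical degree 2. By Riemann–Roch, such a class on a rational surface is the fibre class of a fibration over $\mathbb P^1$. (The use of an invariant ruling for linearization goes back to [5] and [11].)

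Let $y$ be a coordinate on the base. The invariance of $f$ makes $\overline y$ homographic in $y$. Since $f\cdot h_n=1$ we have $L=K(y,x_n)$ for every $n$, so $\overline x$ is homographic in each of $x$ and $y$. This is a cascade of two homographies, that is, a Gambier system.

It remains to see that every pattern occurs. Take points of $\mathbb P^1\times\mathbb P^1$ whose coordinates are independent indeterminates. Arrange them in two queues of the required lengths, with $(c_1,a_1)$ and $(c_2,a_2)$ in front. The mapping

$$\frac{\overline x-c_1}{\overline x-c_2}\;\frac{\underline x-c_1}{\underline x-c_2}\;\frac{x-a_2}{x-a_1}=1 \tag{2.4}$$

has $p^i=(c_i,a_i)$ and $q^i=(a_i,c_i)$.

To define the shift, remove the front points, replace the other points by their images under (2.4), and advance them one place. Then append each $q^i$ to its own queue for type $P$, or to the other queue for type $X$. For an infinite length, use one infinite list that feeds the front and another that receives the $q$'s. This substitution is invertible, so it is an automorphism of the field of coordinates. The coordinates remain independent, and so no further coincidence takes place. We have proved:

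**Theorem 1.** *Every mapping (1.1) with $N=2$ has a pattern $P(k,l)$ or $X(k,l)$, every pattern occurs, and the degrees are given by (2.3). The entropy vanishes exactly for*

$$P(k,l)\ \text{ with }\ k+l\le8,\qquad X(k,l)\ \text{ with }\ \frac1k+\frac1l\ge\frac12. \tag{2.5}$$

*When the inequality is strict, the degrees are bounded, and either the mapping is projective or some $x_{n+r}$ is homographic in $x_n$. For $X(2,\infty)$ the growth is linear and the mapping is a Gambier system. In the other cases of equality the growth is quadratic.*

For generic coefficients the three mappings of [1] have patterns $X(1,\infty)$, $X(2,\infty)$ and $P(1,2)$. The zero-entropy recurrences of [3] have patterns $P(1,l)$ with $l\le7$.

The pattern $X(3,6)$ escapes the rule, derived in [4] for the Painlevé parametrisation, that the two lengths add up to 8. An example, for a generic constant $\omega$, is

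$$\overline x=\frac{\omega-x}{(\omega x-1)\underline x-\omega(x-1)}. \tag{2.6}$$

Its singular sequences are

$$\{\omega,\,0,\,\infty,\,1/\omega\},\qquad \{1/\omega,\ 1+1/\omega,\ \infty,\ -1,\ 0,\ \omega/(1+\omega),\ \omega\}.$$

It is solved by $x=(w-\omega)/(\underline w-\omega)$, where $w$ obeys the Lyness equation $\overline w\,\underline w=w+\omega^2-\omega$.

## 3. Mappings of arbitrary order as projective systems

Let $L$ have transcendence degree $N$ over a field $K$ of characteristic zero, no longer assumed algebraically closed. We call a family of elements of $L$ *unisolvent* if any $N$ of them generate $L$ over $K$. For the iterates of a mapping, this says that generic values prescribed at any $N$ of the sites determine the solution rationally. Equivalently, any $N$ of the values are algebraically independent and any $N+1$ satisfy a multilinear relation.

A *frame* is a $K$-subspace $W\subset L$ of dimension $N+1$ whose ratios generate $L$. We identify $W$ with $\lambda W$ for $\lambda\in L^*$. A basis $z=(z_0,\dots,z_N)$ of $W$ serves as homogeneous coordinates on $\mathbb P^N$. A function is *linear* in $W$ if it is a ratio of two elements of $W$. A mapping is projective precisely when $x_0$ is linear in a shift-invariant frame.

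Unisolvent families define multiplicity-free subvarieties of a product of projective lines, in the sense of Brion [12]; see [13] for a recent account. Linear functions are known to produce such varieties [14]. We need the converse, which we obtain in three steps.

### A. Counting multilinear relations

*If any $r$ of $y_1,\dots,y_m$ are algebraically independent over $K$, where $0\le r\le m$, then their squarefree monomials span a space of dimension at least $\sum_{j\le r}\binom mj$.*

This is clear for $r=0$ and for $r=m$. Otherwise let $y=y_m$, let $E$ be the span of the squarefree monomials in the other elements, and put

$$J=\{(e,e')\in E^2:\ e+ye'=0\}.$$

Then $\dim(E+yE)=2\dim E-\dim J$.

A basis of $J$ gives elements $e\otimes1+e'\otimes y$ in the kernel of $E\otimes K(y)\to K(y)E$. They are independent, because their specialisations at $y=0$ are. Hence

$$\dim_K(E+yE)\ge\dim_KE+\dim_{K(y)}K(y)E.$$

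Any $r-1$ of $y_1,\dots,y_{m-1}$ are independent over $K(y)$. Induction on $m$ and Pascal's rule give the claim.

### B. The frame of $N+2$ functions

*A unisolvent family $x_1,\dots,x_{N+2}$ is linear in exactly one frame.*

The existence part is a statement of Hilbert–Burch type, in keeping with Brion's theorem that multiplicity-free varieties are Cohen–Macaulay [12]. Uniqueness for generic linear functions belongs to the theory of projective reconstruction [15]. We give a direct proof which needs no genericity.

Let $F_i(X)$ be the irreducible relation among the $x_j$ with $j\ne i$. By unisolvence it has degree exactly one in each $X_j$, $j\ne i$. By step A, the multilinear relations among all $N+2$ functions form a space of dimension at most $N+3$. This space contains the $2N+4$ polynomials $F_i$ and $X_iF_i$. Therefore the space $R$ of identities

$$\sum_i(a_iX_i+b_i)F_i=0,\qquad a_i,b_i\in K, \tag{3.1}$$

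has dimension at least $N+1$. Write a basis of $R$ as the rows of a matrix $\mathcal M(X)$, whose $i$-th column is $\mathbf a_iX_i+\mathbf b_i$.

Choose $c\in K^{N+2}$ with all $F_i(c)\ne0$. If all the coefficients of an identity (3.1) vanish at $c$, it reads $\sum a_i(X_i-c_i)F_i=0$. Setting $X_j=c_j$ for $j\ne i$ then gives $a_i=0$. So the rows of $\mathcal M(c)$ are independent. They annihilate the nonzero vector $(F_i(c))$, and hence there are exactly $N+1$ of them.

The signed maximal minors of $\mathcal M(X)$ are thus $gF_i$, for some nonzero rational function $g$. The $F_i$ are coprime, so $g$ is a polynomial. Comparing degrees shows that $g$ is constant.

All these minors vanish at $X=x$. Hence $z\mathcal M(x)=0$ for some nonzero row vector $z\in L^{N+1}$. If $z\mathbf a_j=0$, then also $z\mathbf b_j=0$, and $F_i$ ($i\ne j$) would still vanish with $x_j$ replaced by an arbitrary value. This contradicts the independence of its other $N$ arguments. Therefore

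$$x_j=-\frac{z\mathbf b_j}{z\mathbf a_j}. \tag{3.2}$$

The ratios of the $z_i$ generate $L$, which has transcendence degree $N$. So the $z_i$ span a frame.

For uniqueness, take any frame in which the $x_j$ are linear. Write them as in (3.2), with data $z',\mathbf a_j',\mathbf b_j'$ and matrix $\mathcal M'$. Differentiation gives

$$dz'\,(\mathbf a_j'x_j+\mathbf b_j')=-(z'\mathbf a_j')\,dx_j.$$

Any $N$ of the $dx_j$ are independent, and hence so are any $N$ columns of $\mathcal M'(x)$.

Delete the column $i$. The resulting square matrix has left kernel $z'$ and a right kernel vector $\rho$ with no zero entry. Its determinant vanishes at $x$. The $X_j$-derivative of the determinant there is a nonzero multiple of $\rho_j\,z'\mathbf a_j'$, so the determinant is not identically zero. The signed minors of $\mathcal M'$ are therefore $\kappa_iF_i$ with $\kappa_i\in K^*$.

By Laplace expansion, the rows of $\mathcal M'\operatorname{diag}(\kappa_i)$ belong to $R$, and being independent they form a basis. This matrix is thus $T\mathcal M$ with $T\in GL_{N+1}(K)$. Then $z'T$ is proportional to $z$, and the two frames coincide.

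### C. Adding one more function

Keep the family of step B and its frame $W$. Call $y$ an *extension* if $x_1,\dots,x_{N+2},y$ is unisolvent.

*For $N\ge2$, any two extensions which are not linear in $W$ are homographic functions of each other.*

Let $U_i\subset W$ be spanned by the numerator and denominator of $x_i$. Let $\Lambda_i\subset\mathbb P^N$ be the subspace of codimension two where $U_i$ vanishes. These subspaces are distinct. Write $y=P/Q$ with coprime forms of degree $d$, and let $m_i$ be the smaller of their orders of vanishing along $\Lambda_i$.

Over the field $K(x_i)$, the other $N+1$ functions $x_j$ are unisolvent in transcendence degree $N-1$, and $y$ is an extension of them. By step B their frame is the generic hyperplane $\Pi_i$ through $\Lambda_i$.

On $\Pi_i$ the degree of $y$ is $d-m_i$. To see this, choose coordinates with $x_i=z_1/z_0$ and substitute $z_1=x_iz_0$. The substitution is invertible away from $z_0=0$, so the only common factor it creates in $P$ and $Q$ is $z_0^{m_i}$.

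We argue by induction on $N$.

**The case $N=2$.** Since $y$ generates $L$ over $K(x_i)$, we have $m_i=d-1$ at each of the four points $\Lambda_i$. Bézout's theorem gives $4(d-1)^2\le d^2$, so a nonlinear extension has $d=2$. Then $P$ and $Q$ are coprime conics through the four points. In particular no three of the points are collinear, and $P,Q$ span the pencil of all conics through them. This determines $y$ up to a homography.

**The case $N\ge3$.** Let $d\ge2$. Call the index $i$ *flat* for $y$ if $y$ is linear on $\Pi_i$, that is, if $m_i=d-1$. We claim that at most two indices are flat, and that $d=2$ if two are.

Suppose that $i,j$ are flat and $U_i\cap U_j=0$. Choose coordinates containing bases of $U_i$ and $U_j$. Each monomial of $P$ and $Q$ has degree at least $d-1$ in each of these two pairs of coordinates. This forces $d=2$ and $y\in K(x_i,x_j)$, contradicting unisolvence because $N\ge3$.

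So $U_i\cap U_j\ne0$, and $\Lambda_i,\Lambda_j$ lie in a common hyperplane. One of $P,Q$ does not vanish identically on it, and its restriction vanishes to order $d-1$ along both subspaces. Thus $2(d-1)\le d$, and $d=2$.

If three indices were flat, their three planes $U$ would meet pairwise. They would then either share a nonzero form or span a space of dimension three. In the first case the same restriction argument gives $3(d-1)\le d$, which is false. In the second case three of the $x_i$ are algebraically dependent. This proves the claim.

Now let $y,y'$ be nonlinear extensions, and suppose that two indices $i,j$ are flat for neither. By induction,

$$y'\in K(x_i,y)\cap K(x_j,y)=K(y),$$

where the equality holds because $x_i,x_j,y$ are algebraically independent. By symmetry $K(y)=K(y')$, as required. For $N\ge4$ there are at least six indices, so such a pair always exists.

For $N=3$ a pair exists unless, after relabelling, $1,2$ are flat for $y$ and $3,4$ are flat for $y'$. In that case $y$ has $d=2$ and $m_3=m_4=m_5=0$. By the case $N=2$ applied on $\Pi_3$, both $P$ and $Q$ vanish at $\Pi_3\cap\Lambda_4$. If the lines $\Lambda_3$ and $\Lambda_4$ were skew, this would be a generic point of $\Lambda_4$, contradicting $m_4=0$.

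The same argument shows that $\Lambda_3,\Lambda_4,\Lambda_5$ meet pairwise. They are not concurrent, since $x_3,x_4,x_5$ are independent. They are therefore coplanar, and they cut $\Pi_1$ in three collinear points. By the case $N=2$, no nonlinear extension exists on $\Pi_1$. Thus 1 is a third flat index for $y'$, a contradiction. This completes step C.

### The criterion

We return to the mapping (1.1) and assume that $x_0,\dots,x_{N+2}$ is unisolvent. The same then holds for all shifts of this family. Let $W$ be the frame of $x_1,\dots,x_{N+2}$. Both $x_0$ and $x_{N+3}$ are extensions.

If $x_{N+3}$ is linear in $W$, then $W$ is also the frame of $x_2,\dots,x_{N+3}$, which is $\sigma W$. If $x_0$ is linear in $W$, then in the same way $W=\sigma^{-1}W$. In either case the frame is shift-invariant. If neither function is linear, step C applies to them. We have proved:

**Theorem 2.** *Let $N\ge2$, and suppose that any $N$ of the values $x_0,\dots,x_{N+2}$ generate $L$. Then either the mapping is projective, with $G\in GL_{N+1}(K)$, or*

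$$x_{n+N+3}=\frac{a_nx_n+b_n}{c_nx_n+e_n} \tag{3.3}$$

*with coefficients in $K$. In both cases it is linearizable.*

The proof is constructive. The frame comes from the linear equations (3.1), and $G$ from comparing the frame with its shift. No particular solution of a nonlinear equation is required.

Conversely, in a projective mapping any $N$ algebraically independent values generate $L$. Indeed, the corresponding columns in step B are independent, and so they determine $z$ up to a factor.

We thus have a necessary and sufficient test. Suppose that any $N$ of $x_0,\dots,x_{N+2}$ are algebraically independent and that (3.3) does not hold, as is the case for (1.2) with generic $G$. *Then the mapping is projective if and only if every $N+1$ of these $N+3$ values satisfy a multilinear relation.*

Two examples show that Theorem 2 is sharp for every $N\ge2$.

**The alternative (3.3) cannot be omitted.** Define continuants by

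$$[i,i-1]=1,\qquad [i,i]=x_i,\qquad [i,j]=x_j[i,j-1]-[i,j-2],$$

and consider the mapping

$$[n,n+N]=1. \tag{3.4}$$

Its solutions are Coxeter's frieze patterns [16]. They satisfy $x_{n+N+3}=x_n$ and the glide symmetry

$$[i+1,j-1]=[j+1,i+N+2],\qquad i<j<i+N+3.$$

This is a multilinear relation among the values in one period other than $x_i$ and $x_j$. The coefficient of each variable is, up to sign, a product of two continuants of at most $N$ consecutive values, and so it is nonzero. Hence any $N$ values in a period determine the remaining three, and the hypothesis of Theorem 2 holds. In particular,

$$x_0=\frac{1+[2,N]}{[1,N]},\qquad x_{N+1}=\frac{1+[1,N-1]}{[1,N]},\qquad x_{N+2}=[1,N]. \tag{3.5}$$

Suppose that (3.4) were projective. Over $K(x_2,\dots,x_{N-1})$ its frame would be a plane. Solving (3.2) for $j=1,N$ would express the three coordinates of this plane as bilinear polynomials in $x_1,x_N$. The functions (3.5) have degree one in both variables, so no cancellation is possible, and their numerators and denominators would lie in the span of these three polynomials. But $1$, $[1,N-1]$, $[2,N]$ and $[1,N]$ span a space of dimension four. So (3.4) is not projective.

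**A window of $N+2$ values is not enough.** We use the two reconstructions of a determinant related by transposition [15]. Let $A$ be a matrix of indeterminates of size $N+1$, and take the mapping

$$\det\big(\operatorname{diag}(x_0,\dots,x_N)+A\big)=0. \tag{3.6}$$

The left kernel vector $z$ spans a frame $W$ in which $x_i$ has denominator $z_i$. Put $x_{N+1}=u(z)/v(z)$, where $u,v$ are linear forms with new indeterminate coefficients. In the basis $z'=(z_1,\dots,z_N,v(z))$ we have

$$z'\big(\operatorname{diag}(x_1,\dots,x_{N+1})+A'\big)=0$$

for a matrix $A'$. The passage from $(A,u,v)$ to $A'$ and the two forms expressing $x_0$ in the basis $z'$ is birational. We may therefore define the shift by $\sigma A=A'^{\,T}$, drawing the new forms from one infinite list and storing the old ones in another, as for (2.4).

The functions $x_0,\dots,x_{N+1}$ are generic linear functions in $W$, so they are unisolvent. The frame $\sigma W$ is spanned by the right kernel vector of the last displayed matrix. If $\sigma W=W$, comparison of denominators would make $A'$ diagonally conjugate to its transpose. This is false, because $A'_{12}A'_{23}A'_{31}\ne A'_{21}A'_{32}A'_{13}$. By step B the mapping is not projective.

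Finally, in the basis $\sigma^2z$ the function $x_{N+3}$ defines a generic pencil, whose coefficients do not occur in the expression of $x_0$. So (3.3) fails as well.

## 4. Conclusion

The three-point multilinear mappings have zero entropy exactly for the patterns (2.5). Their degrees follow from the single formula (2.3), and all cases of less than quadratic growth reduce to linear systems.

At arbitrary order $N$, a condition on $N+3$ consecutive values forces linearizability, either through the projective system (1.2) or through the homography (3.3). No shorter window suffices.

Two limits of these results should be stated. Our assumption on the coefficients makes the singularity pattern independent of $n$, so systems with alternating patterns, such as the asymmetric ones of [4], are not covered by Theorem 1. For $N\ge3$, Theorem 2 treats the unisolvent mappings only. The higher-order analogues of the Gambier and Painlevé cases remain to be classified.
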